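\documentclass{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\AT}{AT}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Signed Edge Colorings and New Cases of the Alon--Tarsi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alon--Tarsi conjecture says that the numbers of even and odd Latin squares of an even order $n$ are different. It is known when $n-1$ or $n+1$ is prime, which leaves $n=26$ as the first open case. We regard Latin squares as signed edge colorings and compute the difference of the two numbers modulo $p^4$ when $n=p+3$ and $p\geq5$ is prime. As a result the conjecture holds for $n=26$, and in fact for every even $n\leq 92$. A companion congruence for $n=p+2$ shows that Zappa's extension of the conjecture to odd orders holds for every $n\leq 26$.
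\end{abstract}
\maketitle

\section{Introduction}

A Latin square is \emph{even} or \emph{odd} according to the product of the signs of its rows and columns. In 1992 Alon and Tarsi conjectured that for even $n$ the two kinds of square of order $n$ are never equally numerous \cite{at}. Their motivation was list edge coloring, but the conjecture also implies Rota's basis conjecture over fields of characteristic zero \cite{hr,onn}. The two numbers are asymptotically equal \cite{alpoge,cw}, and the progress so far has come from congruences.

Let $p$ be an odd prime. Drisko proved the conjecture for $n=p+1$ \cite{drisko1}, and Glynn proved it for $n=p-1$ \cite{glynn}. Zappa extended the conjecture to odd orders \cite{zappa}, and Drisko proved the extension for $n=p$ \cite{drisko2}. (The orders $2^rp$ were also claimed at that time, by an induction that turned out to be invalid; see \cite{glynn,sw}.) To our knowledge no other even orders have been settled, so that the open cases begin with $26$, $34$, $50$, $56$, $64$, $76$, $86$, $92$ and $94$.

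Drisko worked modulo $p^3$, and he asked whether a similar congruence exists for $n=p+3$. Stones and Wanless showed that modulo $p^3$ it does not, because the difference vanishes \cite{sw}. We will find the next $p$-adic digit (Theorem \ref{main}). It is a unit multiple of $\sum_{j=4}^{p-1}j!/6^j$, a sum that can be evaluated by hand. In this way we settle the first eight orders on the list above (Theorem \ref{small}). We do not prove the whole conjecture, and we cannot show that the sum is nonzero for infinitely many $p$.

Our point of view resembles Behr's theory of edge coloring for signed graphs \cite{behr}. There the colors $0,\pm1,\ldots,\pm f$ are placed on incidences, the edges of one magnitude form paths and circles, and recoloring takes place along trails that may meet themselves. We use this terminology, though not Behr's analogue of Vizing's Theorem. A Latin square of order $n$ gives a coloring with $n-1$ magnitudes, and its sign is determined by the number of circles. If we color trails instead of circles, the signed count becomes a polynomial in the number of magnitudes, since the trails that meet themselves cancel in pairs. A rotation argument in the spirit of \cite{drisko1} then removes $p$ magnitudes at once, modulo $p^2$. What remains is a problem with three magnitudes and the color $0$, which we solve exactly.

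\section{Latin Squares and Signed Graphs}
\subsection{Latin Squares}

We write $[n]=\{1,\ldots,n\}$. The rows, columns and symbols of a Latin square $L$ of order $n\geq2$ are indexed by $[n]$. Each row and each column is a permutation of $[n]$, and $\sgn(L)$ is the product of the signs of these $2n$ permutations. A symbol $a$ also gives a permutation $\pi_a$, defined by $L(i,\pi_a(i))=a$. We call $L$ \emph{unipotent} if all of its diagonal entries equal $n$.

Let $L_n^{\mathrm{even}}$ and $L_n^{\mathrm{odd}}$ count the squares of sign $+1$ and $-1$. Following Zappa \cite{zappa}, we put
\[
\AT(n)=\frac1{(n-1)!}\sum_{L\text{ unipotent}}\sgn(L).
\]
The \emph{extended conjecture} says that $\AT(n)\neq0$ for all $n$. The next lemma is standard \cite{janssen,zappa}. It shows that for even $n$ the extended conjecture is the original one.

\begin{lem}\label{signs}
Every Latin square of order $n$ satisfies $\sgn(L)=(-1)^{\binom n2}\prod_a\sgn(\pi_a)$. If $n$ is even, then
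\[
L_n^{\mathrm{even}}-L_n^{\mathrm{odd}}=n!\,(n-1)!\,\AT(n).
\]
\begin{proof}
View $L$ as a set of $n^2$ triples $(r,c,a)$. Any two coordinates order the triples lexicographically. Pass through these orders in the sequence
\[
(r,c),\ (r,a),\ (a,r),\ (a,c),\ (c,a),\ (c,r),\ (r,c).
\]
Three of the six steps transpose an $n\times n$ array and have sign $(-1)^{\binom n2}$. The signs of the other three are the products of the signs of the rows, of the $\pi_a$, and of the columns. The six steps compose to the identity, which proves the first claim.

When $n$ is even, permuting the columns does not change $\sgn(L)$. Exactly one such permutation makes $L$ unipotent, and the second claim follows.
\end{proof}
\end{lem}

\subsection{Circular Colorings}

An edge coloring of a signed graph, in the sense of \cite{behr}, assigns one of the colors $0,\pm1,\ldots,\pm f$ to each vertex-edge incidence. The two incidences of a positive edge receive opposite colors, and those of a negative edge receive equal colors.

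We need only one signed graph. Let $\Sigma$ have vertex set $[n]$ and two positive edges between every two vertices, directed in opposite ways. We call the directed edges \emph{arcs}. We always put the nonnegative color at the tail, so that an arc of \emph{magnitude} $a$ has color $a$ at its tail and $-a$ at its head. The arcs of magnitude $a$ form the subgraph $\Sigma_a$. A \emph{circle} is a directed cycle, possibly of length $2$.

\begin{defn}
A coloring $\gamma$ of $\Sigma$ from $\{0,\pm1,\ldots,\pm f\}$ is \emph{$f$-circular} if $\Sigma_a$ is a union of vertex-disjoint circles for every $a\neq0$. Its \emph{sign} $\varepsilon(\gamma)$ is $-1$ raised to the total number of these circles. We write $d_i(\gamma)$ for the number of arcs of nonzero magnitude that leave $i$.
\end{defn}

Thus the nonzero colors are used properly, while the color $0$ may be repeated at a vertex. A coloring that omits $0$ is \emph{zero-free}.

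\begin{lem}\label{square}
The sum of $\varepsilon(\gamma)$ over all zero-free $(n-1)$-circular colorings is $(-1)^{\binom n2}(n-1)!\,\AT(n)$.
\begin{proof}
In such a coloring all $n-1$ magnitudes leave and enter each vertex. We obtain a bijection with the unipotent squares by letting $L(i,j)$ be the magnitude of the arc $(i,j)$. For $a<n$ the circles of $\Sigma_a$ are the cycles of $\pi_a$, so they contribute $(-1)^n\sgn(\pi_a)$ to $\varepsilon(\gamma)$. Since $n(n-1)$ is even and $\pi_n$ is the identity, $\varepsilon(\gamma)=\prod_a\sgn(\pi_a)$. Now apply Lemma \ref{signs}.
\end{proof}
\end{lem}

\section{Trails}

In this section we express $\AT(n)$ as a value of a polynomial with integer coefficients, and we find out how that value changes when the argument is shifted by $p$. From now on $N=n-1$, and the vertex $n$ is called the \emph{root}.

\subsection{Transition Systems}

A set $A$ of arcs is \emph{Eulerian} if every vertex has equal indegree and outdegree in $A$. A \emph{transition} at a vertex is a bijection from the entering arcs to the leaving arcs. A choice $\omega$ of a transition at every vertex is a \emph{transition system}. It divides $A$ into closed trails, and we denote their number by $c(\omega)$. The sum
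\[
J(A,x)=\sum_\omega x^{c(\omega)}
\]
is the circuit partition polynomial, a form of the Martin polynomial \cite{bollobas,lv}.

\begin{defn}
A \emph{rooted system} $\omega$ is a choice of a transition of $\Sigma$ at every vertex other than the root. It divides the arcs into $N$ \emph{open} trails from the root to the root, and some number $c(\omega)$ of closed trails that avoid the root. We put $P_n(x)=\sum_\omega x^{c(\omega)}$, the sum being over all rooted systems.
\end{defn}

\begin{lem}\label{root}
$J(\Sigma,x)=x(x+1)\cdots(x+N-1)\,P_n(x)$.
\begin{proof}
Fix a rooted system. A transition at the root amounts to a permutation of the $N$ open trails, and each cycle of this permutation makes one closed trail. The generating function of the permutations of $N$ objects by number of cycles is $x(x+1)\cdots(x+N-1)$.
\end{proof}
\end{lem}

\subsection{Coloring the Trails}

Trails may pass through a vertex more than once. The following well-known swap removes them.

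\begin{lem}\label{swap}
Let $A$ be Eulerian. If $A$ is a union of $k$ vertex-disjoint circles, then $J(A,-1)=(-1)^k$. Otherwise $J(A,-1)=0$.
\begin{proof}
In the first case there is only one transition system. In the second, fix two arcs that enter the same vertex and interchange their successors. This splits one closed trail in two or joins two into one, so it is an involution that reverses the sign $(-1)^{c(\omega)}$.
\end{proof}
\end{lem}

The next lemma is a version of the splitting identity for circuit partition polynomials \cite{em}.

\begin{lem}\label{color}
For $f\geq1$, the value $J(\Sigma,-f)$ is the sum of $\varepsilon(\gamma)$ over all zero-free $f$-circular colorings. Furthermore,
\begin{equation}\label{Pf}
P_n(1-f)=\sum_\gamma\varepsilon(\gamma)\prod_{i=1}^N\bigl(N-d_i(\gamma)\bigr)!,
\end{equation}
where $\gamma$ runs over the $f$-circular colorings in which every arc at the root has magnitude $0$.
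\begin{proof}
We begin with \eqref{Pf}. Give the magnitude $0$ weight $1$, and give each of $1,\ldots,f$ weight $-1$. Then $(1-f)^{c(\omega)}$ is the total weight of all ways to assign a magnitude to each closed trail of $\omega$. Assign $0$ to the open trails.

A rooted system together with such an assignment is the same as the following data:
\begin{enumerate}
\item a coloring in which every $\Sigma_a$ is Eulerian and every arc at the root has magnitude $0$;
\item a transition system of $\Sigma_a$ for each $a\neq0$;
\item a transition of $\Sigma_0$ at each $i\in[N]$.
\end{enumerate}
Fix the coloring. The choices in the second item have total weight $\prod_{a\neq0}J(\Sigma_a,-1)$. By Lemma \ref{swap} this is $\varepsilon(\gamma)$ if the coloring is $f$-circular and $0$ if it is not. The third item can be chosen in $\prod_i(N-d_i)!$ ways.

The first statement is proved in the same way, with no root and no magnitude $0$.
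\end{proof}
\end{lem}

\begin{cor}\label{value}
$\AT(n)=(-1)^{\binom n2+N}P_n(-N)$.
\begin{proof}
Lemma \ref{root} gives $J(\Sigma,-N)=(-1)^NN!\,P_n(-N)$. Combine this with Lemmas \ref{square} and \ref{color}.
\end{proof}
\end{cor}

\subsection{Rotations}

We now let a group of order $p$ act on the rooted systems.

\begin{lem}\label{rotate}
Let $p$ be an odd prime and let $N=p+b$, where $b\geq1$. There is a polynomial $S\in\mathbb Z[x]$ such that
\[
P_n(x)\equiv(x^p-x)^b\,S(x)\pmod p
\]
coefficient by coefficient. If $b=1$, we may take $S(-1)\equiv-1\pmod p$.
\begin{proof}
Call the vertices other than the root $v_1,\ldots,v_b$ and $w_g$, for $g\in\mathbb Z_p$. Let $\mathbb Z_p$ rotate the $w_g$ and fix all other vertices. This action preserves $c(\omega)$, so modulo $p$ we need only sum over the invariant rooted systems.

In an invariant system the transition at $v_k$ takes fixed arcs to fixed arcs. It takes $(w_g,v_k)$ to $(v_k,w_{g+h_k})$, for some $h_k\in\mathbb Z_p$ that does not depend on $g$. We hold everything else constant and sum over $h=(h_1,\ldots,h_b)\in\mathbb Z_p^b$.

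Start along the arc $(v_k,w_g)$ and follow the transitions until a fixed vertex is reached. By invariance, either that vertex is the root for every $g$, or the last arc is $(w_{g+\delta_k},v_{\phi(k)})$ with $\delta_k$ and $\phi(k)$ independent of $g$. The partially defined map $\phi$ on $[b]$ is injective, so it consists of paths and cycles. If $k$ is not on a cycle of $\phi$, then all arcs $(v_k,w_g)$ lie on open trails, whatever $h$ is. If $Z$ is a cycle of $\phi$, then the arcs $(v_k,w_g)$ with $k\in Z$ lie on $p$ closed trails when $\sum_{k\in Z}(h_k+\delta_k)=0$, and on one closed trail otherwise. The number $c_0$ of remaining closed trails does not depend on $h$. Therefore, if $m$ indices lie on no cycle of $\phi$,
\[
\sum_hx^{c(\omega)}=x^{c_0}\,p^m\prod_Zp^{|Z|-1}\bigl(x^p+(p-1)x\bigr).
\]
Modulo $p$ this vanishes unless $\phi$ is the identity on $[b]$, in which case it is $x^{c_0}(x^p-x)^b$. We let $S$ be the sum of $x^{c_0}$ over the choices for which $\phi$ is the identity.

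Now let $b=1$. The two fixed arcs form an open trail, and the transition at $w_0$ determines the transitions at all $w_g$. Label each arc $(w_g,w_{g'})$ by $g'-g$. Label the arcs between a vertex $w_g$ and $v_1$ by the letter $v$, and those between a vertex $w_g$ and the root by the letter $r$. The transition at $w_0$ becomes a permutation $\rho$ of these $p+1$ labels. We have $\phi(1)=1$ exactly when $v$ and $r$ lie in different cycles of $\rho$. Each further cycle of $\rho$ accounts for $1$ or $p$ closed trails, and so contributes a factor $-1$ to $(-1)^{c_0}$.

Build $\rho$ by starting with the fixed points $v$ and $r$ and inserting the other labels one at a time. The $j$th of them either follows one of $j+1$ earlier labels or starts a new cycle, for a total weight of $j$. Hence $S(-1)=(p-1)!\equiv-1\pmod p$.
\end{proof}
\end{lem}

\begin{cor}\label{shift}
Let $p$ be an odd prime and let $N=p+b$. Then, modulo $p^2$,
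\[
P_n(-N)\equiv\begin{cases}P_n(-1)-p&\text{if }b=1,\\ P_n(-b)&\text{if }b\geq2.\end{cases}
\]
\begin{proof}
Since $P_n$ has integer coefficients, $P_n(-b-p)\equiv P_n(-b)-pP_n'(-b)\pmod{p^2}$. Differentiate the congruence in Lemma \ref{rotate}. For $b\geq2$ we get $P_n'(-b)\equiv0\pmod p$, and for $b=1$ we get $P_n'(-1)\equiv-S(-1)\equiv1\pmod p$.
\end{proof}
\end{cor}

\section{The Orders $p+2$ and $p+3$}

Corollary \ref{shift} leaves us with $P_n(-1)$ and $P_n(-2)$. By \eqref{Pf}, these are sums over colorings with only two or three nonzero magnitudes. We first evaluate them exactly and then reduce them modulo $p^2$.

\subsection{Two and Three Magnitudes}

Let $s$ be a positive integer, and put $D=1-st$, $U=s(s+1)t$ and $V=-st/D$. Define two power series in $t$ with integer coefficients:
\begin{align*}
W_2&=\frac{(1-st)^2}{1+t}+\frac t{(1+t)^2},\\
W_3&=\frac1{D^3}\Bigl[(1+2t)\bigl((1+U)^3+3V(1+U)\bigr)
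+t\Bigl(\frac3D-2\Bigr)^2-\frac{3t}D\bigl((1+U)^2+V\bigr)\Bigr].
\end{align*}
We also put $\lambda_k=(-1)^ks(s+1)\cdots(s+k-1)$, with $\lambda_0=1$.

\begin{lem}\label{gf}
Let $f\in\{2,3\}$, $N\geq f$ and $s=N-f+2$. Then
\[
P_n(1-f)=(-1)^{fN}\bigl((N-f)!\bigr)^N\,N!\;[t^N]\,e^{\lambda_ft}\,W_f .
\]
\end{lem}

At $s=1$, the series $e^{\lambda_2t}W_2$ is Zeng's generating function for signed three-line Latin rectangles \cite{zeng}. Our proof uses a formal version of the Hubbard--Stratonovich transformation from physics, which we set up in full. All calculations take place in an algebra over $\mathbb Q$ whose generators are even or odd. Odd elements anticommute, and even elements are central.

\begin{proof}
\emph{Step 1: the colorings as a coefficient.} Take odd generators $\xi_i^a$ and $\eta_i^a$, for $i\in[N]$ and $a\in[f]$. Put $\theta_{ij}^a=\xi_i^a\eta_j^a$ and $\theta_{ij}=\sum_a\theta_{ij}^a$. Let $\int$ extract the coefficient of $\prod_{i,a}\theta_{ii}^a$. For permutations $\pi_1,\ldots,\pi_f$ of $[N]$ we have
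\[
\int\prod_{i,a}\theta^a_{i\pi_a(i)}=\prod_a\sgn(\pi_a).
\]

A coloring in \eqref{Pf} is the same as a tuple $(\pi_1,\ldots,\pi_f)$ in which no arc $(i,j)$ with $i\neq j$ is used twice. Here $\pi_a$ follows the circles of $\Sigma_a$ and fixes the other vertices. If $r_i=f-d_i$ of the permutations fix $i$, then the term of \eqref{Pf} equals
\[
(-1)^{fN}\bigl((N-f)!\bigr)^N\prod_a\sgn(\pi_a)\prod_i(-1)^{r_i}(s-1)s\cdots(s+r_i-2).
\]
The $i$th factor of the last product is the coefficient in $(1+\theta_{ii})^{1-s}$ of any product of $r_i$ distinct elements $\theta_{ii}^a$. Thus $P_n(1-f)=(-1)^{fN}((N-f)!)^N I$, where
\[
I=\int\prod_{i,j}(1+\theta_{ij})\prod_i(1+\theta_{ii})^{-s}.
\]
The first product now includes the pairs with $i=j$. We must show that $I=N!\,[t^N]e^{\lambda_ft}W_f$.

\emph{Step 2: separating the vertices.} Write the nonempty subsets $T$ of $[f]$ as words. For $f=3$ these are $1,2,3,12,23,31,123$, and for $f=2$ they are $1,2,12$. Let $\xi_i^T$ be the product of the $\xi_i^a$ in the order of the word, and let $\eta_j^T$ be the product of the $\eta_j^a$ in the reverse order. Then $\xi_i^T\eta_j^T=\prod_{a\in T}\theta_{ij}^a$. Put $X_T=\sum_i\xi_i^T$ and $Y_T=\sum_j\eta_j^T$. Expanding $\log(1+\theta_{ij})$ gives
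\[
\prod_{i,j}(1+\theta_{ij})=\prod_T\exp(\mu_TX_TY_T),
\]
where $\mu_T=1,-1,2$ for $|T|=1,2,3$ respectively.

Adjoin generators $x_T$ and $y_T$ with the parity of $|T|$. Let $\E$ be the map, linear over the $\xi$'s and $\eta$'s, that sends $\prod_T(y_Tx_T)^{k_T}$ to $\prod_Tk_T!\,\mu_T^{k_T}$ and kills every monomial whose degrees in some $x_T$ and $y_T$ differ. It may be applied to one pair $x_T,y_T$ at a time. The elements $X_Ty_T$ and $x_TY_T$ are even, and their product is $(y_Tx_T)(X_TY_T)$. Hence
\[
\exp(\mu_TX_TY_T)=\E\exp(X_Ty_T+x_TY_T).
\]
After this substitution the integrand is a product of $N$ even factors, one for each vertex $i$. The $i$th factor is
\[
\exp\Bigl(\sum_T\xi_i^Ty_T\Bigr)\exp\Bigl(\sum_Tx_T\eta_i^T\Bigr)(1+\theta_{ii})^{-s}.
\]
Write the two exponentials as $\sum_T\xi_i^TG_T$ and $\sum_TH_T\eta_i^T$, where $T$ may now be empty and $G_\emptyset=H_\emptyset=1$. Then $G_a=y_a$, $H_a=x_a$, and
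\begin{align*}
G_{ab}&=y_{ab}+y_by_a,& G_{123}&=y_{123}+\sum y_{ab}y_c+y_3y_2y_1,\\
H_{ab}&=x_{ab}+x_ax_b,& H_{123}&=x_{123}+\sum x_{ab}x_c+x_1x_2x_3.
\end{align*}
Here and below, an unmarked sum runs over the three cyclic shifts $(a,b,c)$ of $(1,2,3)$. The coefficient of $\prod_a\theta_{ii}^a$ in the $i$th factor is
\[
Q=\sum_{T\subseteq[f]}\lambda_{f-|T|}\,G_TH_T .
\]
It follows that $I=\E\,Q^N=N!\,[t^N]\,\E\,e^{tQ}$. It remains to prove that $\E\,e^{tQ}=e^{\lambda_ft}W_f$.

\emph{Step 3: one even pair.} Let $x,y$ be an even pair of generators, so that $\mu=-1$, and let $\alpha,\beta,\tau$ be commuting indeterminates. Then
\[
\E\bigl((y+\alpha)(x+\beta)\bigr)^k=\sum_j\binom kj^2(-1)^jj!\,(\alpha\beta)^{k-j}.
\]
Multiplying by $\tau^k/k!$ and summing over $k$, we obtain
\begin{equation}\label{gauss}
\E\,e^{\tau(y+\alpha)(x+\beta)}=\frac1{1+\tau}\exp\frac{\tau\alpha\beta}{1+\tau}.
\end{equation}
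Now differentiate with respect to $\beta$, $\alpha$ or $\tau$. We find that inserting a factor $y+\alpha$, $x+\beta$ or $(y+\alpha)(x+\beta)$ under $\E$ multiplies the right side of \eqref{gauss} by
\begin{equation}\label{insert}
\frac\alpha{1+\tau},\qquad\frac\beta{1+\tau},\qquad\text{or}\qquad\frac{\alpha\beta}{(1+\tau)^2}-\frac1{1+\tau},
\end{equation}
respectively. We will use these formulas with $\alpha=y_by_a$ and $\beta=x_ax_b$. Put $\nu_a=y_ax_a$, so that $\alpha\beta=\nu_a\nu_b$. Note that $\nu_a^2=0$, and that $\E$ sends every product of distinct $\nu$'s to $1$.

\emph{Step 4: two magnitudes.} Here $Q=\lambda_2-s(\nu_1+\nu_2)+G_{12}H_{12}$. Formula \eqref{gauss} with $\tau=t$ gives
\[
\E\,e^{tQ}=\frac{e^{\lambda_2t}}{1+t}\;\E\Bigl[(1-st\nu_1)(1-st\nu_2)\Bigl(1+\frac{t\nu_1\nu_2}{1+t}\Bigr)\Bigr]=e^{\lambda_2t}W_2 .
\]

\emph{Step 5: three magnitudes.} Here
\[
tQ=\lambda_3t+U\sum\nu_c-st\sum G_{ab}H_{ab}+tG_{123}H_{123}.
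\]
Since $G_{123}$ is odd, the exponential of the last term is $1+tG_{123}H_{123}$. Applying $\E$ to the pair $x_{123},y_{123}$ turns it into
\[
1+2t+t\Bigl(\sum G_{ab}y_c-2y_3y_2y_1\Bigr)\Bigl(\sum H_{ab}x_c-2x_1x_2x_3\Bigr).
\]
Next we apply $\E$ to the three even pairs, using \eqref{gauss} and \eqref{insert} with $\tau=-st$, so that $1+\tau=D$. In the expression just displayed, $G_{ab}$ is replaced by $y_by_a/D$ and $H_{ab}$ by $x_ax_b/D$. Each product $G_{ab}H_{ab}$ with matching indices also yields an extra term $-1/D$. Therefore
\[
\E\,e^{tQ}=\frac{e^{\lambda_3t}}{D^3}\;\E\Bigl[\Phi\cdot\Bigl(1+2t+t\Bigl(\frac3D-2\Bigr)^2\nu_1\nu_2\nu_3-\frac tD\sum\nu_c\Bigr)\Bigr],
\]
where
\[
\Phi=(1+U\nu_1)(1+U\nu_2)(1+U\nu_3)\Bigl(1+V\sum\nu_a\nu_b\Bigr).
\]
Finally,
\[
\E\,\Phi=(1+U)^3+3V(1+U),\qquad\E(\nu_c\Phi)=(1+U)^2+V,\qquad\E(\nu_1\nu_2\nu_3\Phi)=1.
\]
Substituting these values gives $e^{\lambda_3t}W_3$.
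\end{proof}

\subsection{The Congruences}

Congruences between rational numbers are understood in the ring of fractions whose denominators are prime to $p$. Our main result is the following.

\begin{thm}\label{main}
Let $p\geq5$ be prime and let $n=p+3$. Then
\[
\AT(n)\equiv(-1)^{(p+1)/2}\,24\,p\sum_{j=4}^{p-1}\frac{j!}{6^j}\pmod{p^2},
\]
and
\[
L_n^{\mathrm{even}}-L_n^{\mathrm{odd}}\equiv(-1)^{(p+1)/2}\,288\,p^3\sum_{j=4}^{p-1}\frac{j!}{6^j}\pmod{p^4}.
\]
\end{thm}

We will prove the simpler congruence for odd orders first. Both proofs use one summation.

\begin{lem}\label{wilson}
If $p$ is an odd prime that does not divide $y$, and $0\leq k\leq p-1$, then
\[
\sum_{i=0}^{p-1}\binom ik\frac{(-y)^i}{i!}\equiv-\frac{(-y)^k}{k!}\sum_{j=k}^{p-1}\frac{j!}{y^j}\pmod p.
\]
\begin{proof}
The left side is $\frac{(-y)^k}{k!}\sum_{l=0}^{p-1-k}\frac{(-y)^l}{l!}$. Put $l=p-1-j$. Wilson's Theorem gives $1/l!\equiv(-1)^{j+1}j!$, and Fermat's Little Theorem gives $(-y)^l\equiv(-y)^{-j}$.
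\end{proof}
\end{lem}

\begin{thm}\label{odd}
Let $p$ be an odd prime. Then
\[
\AT(p+2)\equiv(-1)^{(p+1)/2}\,p\sum_{j=1}^{p-1}\frac{j!}{2^j}\pmod{p^2}.
\]
\begin{proof}
Denote the sum by $\sigma$. We apply Lemma \ref{gf} with $f=2$ and $N=s=p+1$. Write $W_2=\sum_jc_jt^j$, so that
\[
c_0=1,\qquad c_1=-2s,\qquad c_j=(-1)^j\bigl((s+1)^2-j\bigr)\quad(j\geq2).
\]
The coefficient we need is $\sum_{i=0}^N\lambda_2^i\,c_{N-i}/i!$, where $\lambda_2=s(s+1)\equiv2\pmod p$.

The terms with $i=p$ and $i=p+1$ add up to
\[
\frac{\lambda_2^p}{p!}\Bigl(c_1+\frac{\lambda_2}s\Bigr)=\frac{\lambda_2^p}{p!}(1-s)=-\frac{\lambda_2^p}{(p-1)!}\equiv2\pmod p.
\]
By Lemma \ref{wilson}, the terms with $i<p$ contribute
\[
\sum_{i=0}^{p-1}(3+i)\frac{(-2)^i}{i!}\equiv-3(1+\sigma)+2\sigma\pmod p.
\]
The coefficient is therefore $-1-\sigma$ modulo $p$.

Now $N$ is even and $N!\equiv-p\pmod{p^2}$, so Lemma \ref{gf} gives $P_n(-1)\equiv p(1+\sigma)\pmod{p^2}$. By Corollary \ref{shift}, $P_n(-N)\equiv p\sigma\pmod{p^2}$. The sign in Corollary \ref{value} is $(-1)^{(p+1)/2}$.
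\end{proof}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Denote the sum by $\sigma$. We apply Lemma \ref{gf} with $f=3$, $N=p+2$ and $s=p+1$. Write $W_3=\sum_jc_jt^j$. Each $c_j$ is a polynomial in $s$ with integer coefficients, and expansion gives
\[
c_0=1,\qquad c_1=3s(s+1),\qquad c_2=3s^2(s^2+4s+1).
\]
We need $\sum_{i=0}^N\lambda_3^i\,c_{N-i}/i!$, where $\lambda_3=-s(s+1)(s+2)\equiv-6\pmod p$.

The three terms with $i\geq p$ add up to
\[
\frac{\lambda_3^p}{p!}\Bigl(c_2+\frac{\lambda_3c_1}s+\frac{\lambda_3^2}{s(s+1)}\Bigr)=\frac{\lambda_3^p}{p!}\,s(s-1)(s^2+6s+2).
\]
Since $s-1=p$, this is $(-6)\cdot9/(p-1)!\equiv54$ modulo $p$.

In the terms with $i<p$ we may put $s=1$. The series then simplifies to
\[
W_3=\frac{1+t-2t^2-4t^3+16t^6}{(1-t)^5}.
\]
For $j\geq2$ its $j$th coefficient is the value of the polynomial
\[
q(j)=\binom{j+4}4+\binom{j+3}4-2\binom{j+2}4-4\binom{j+1}4+16\binom{j-2}4 .
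\]
As $p\geq5$, we have $c_{N-i}\equiv q(2-i)\pmod p$ for $i<p$. The values of $q(2-i)$ at $i=0,\ldots,4$ are $18$, $22$, $81$, $240$ and $556$. Taking differences,
\[
q(2-i)=18+4\binom i1+55\binom i2+45\binom i3+12\binom i4 .
\]

We now apply Lemma \ref{wilson} with $y=6$. Multiplying the five coefficients above by $(-6)^k/k!$ gives $18$, $-24$, $990$, $-1620$ and $648$. The partial sums of this list are $18$, $-6$, $984$, $-636$ and $12$. Hence the terms with $i<p$ contribute
\[
-\Bigl(18-6\cdot\frac{1!}6+984\cdot\frac{2!}{6^2}-636\cdot\frac{3!}{6^3}\Bigr)-12\sigma=-54-12\sigma
\]
modulo $p$. The whole coefficient is therefore $-12\sigma$ modulo $p$.

Since $N$ is odd, $(-1)^{3N}((p-1)!)^N\equiv1\pmod p$. Also $N!\equiv-2p\pmod{p^2}$. Lemma \ref{gf} and Corollary \ref{shift} now give
\[
P_n(-N)\equiv P_n(-2)\equiv24p\sigma\pmod{p^2}.
\]
The sign in Corollary \ref{value} is again $(-1)^{(p+1)/2}$, which proves the first congruence. The second follows from Lemma \ref{signs}, because $n!\,(n-1)!\equiv12p^2\pmod{p^3}$.
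\end{proof}

The congruences can be compared with values that are known from enumeration \cite{sw,zappa}:
\begin{align*}
\AT(5)&=-24\equiv3\pmod9,&\AT(8)&=6210846720\equiv20\pmod{25},\\
\AT(7)&=368640\equiv15\pmod{25},&\AT(9)&=2086844497920\equiv42\pmod{49}.
\end{align*}
All four residues are the ones given by Theorems \ref{main} and \ref{odd}.

\subsection{Small Orders}

\begin{thm}\label{small}
The Alon--Tarsi conjecture holds for $n=26$, $34$, $50$, $56$, $64$, $76$, $86$ and $92$. Consequently it holds for every even $n\leq92$.
\begin{proof}
Put $A_4=24$ and $A_j=6A_{j-1}+j!$ for $j\geq5$. By Fermat's Little Theorem the sum in Theorem \ref{main} is congruent to $A_{p-1}$ modulo $p$. It therefore suffices to check that $p$ does not divide $A_{p-1}$.

For $p=23$ the entire calculation is as follows.
\[
\begin{array}{c|cccccccccc}
j&4&5&6&7&8&9&10&11&12&13\\\hline
j!\bmod23&1&5&7&3&1&9&21&1&12&18\\
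A_j\bmod23&1&11&4&4&2&21&9&9&20&0
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
j&14&15&16&17&18&19&20&21&22\\\hline
j!\bmod23&22&8&13&14&22&4&11&1&22\\
A_j\bmod23&22&2&2&3&17&14&3&19&21
\end{array}
\]
The same recurrence gives the remaining entries of the next table.
\[
\begin{array}{c|cccccccc}
n&26&34&50&56&64&76&86&92\\\hline
p&23&31&47&53&61&73&83&89\\
A_{p-1}\bmod p&21&9&31&30&56&4&15&33
\end{array}
\]
None of the residues is zero. Every other even $n\leq92$ has the form $p+1$ or $p-1$ for an odd prime $p$, and for those orders $\AT(n)\neq0$ by \cite{drisko1} and \cite{glynn}.
\end{proof}
\end{thm}

\begin{thm}
The extended conjecture holds for every $n\leq26$.
\begin{proof}
The even orders are covered by Theorem \ref{small}, and the odd prime orders by \cite{drisko2}. The orders $9$, $15$, $21$ and $25$ remain, and they equal $p+2$ for $p=7$, $13$, $19$ and $23$. Put $B_1=1$ and $B_j=2B_{j-1}+j!$. The sum in Theorem \ref{odd} is congruent to $B_{p-1}$, and for these four primes $B_{p-1}$ is $6$, $8$, $3$ and $13$ modulo $p$, respectively.
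\end{proof}
\end{thm}

\section{Additional Topics}
\subsection{Rota's Basis Conjecture}

Huang and Rota showed that the Alon--Tarsi conjecture for an even $n$ implies Rota's basis conjecture for $n$-dimensional vector spaces over fields of characteristic zero \cite{hr}; see also \cite{onn}. Theorem \ref{small} thus has the following consequence.

\begin{cor}
Let $n\leq92$ be even. Any $n$ bases of an $n$-dimensional vector space over a field of characteristic zero can be ordered so that, for every $j$, their $j$th vectors form a basis.
\end{cor}

\subsection{Larger Orders}

For any particular order $p+3$, Theorem \ref{main} gives a sufficient test that takes $O(p)$ operations modulo $p$. If the sum behaves like a random residue, the test fails with probability about $1/p$, but this is only a heuristic. Proving that it succeeds for infinitely many primes appears to be difficult. With $6$ replaced by $1$ and the summation starting at $0$, the sum is the left factorial, whose nonvanishing modulo every odd prime is Kurepa's conjecture.

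The first even order that we do not reach is $94=89+5$. Corollary \ref{shift} applies to every $b\geq2$, and it reduces this order to the sum \eqref{Pf} with five magnitudes. We leave the evaluation of that sum as an open problem.

\end{document}
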